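\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\f}{\mathbf f}
\newcommand{\B}{\mathbf B}
\newcommand{\nd}{{\nu^\dagger}}
\newcommand{\Tet}{\operatorname{Tet}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[$3j$ and $6j$ symbols]{$3j$ and $6j$ symbols for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $3j$ symbol of the quantum $\mathfrak{sl}(2)$ is a ratio of
factorials, and by Racah's formula the $6j$ symbol is a single sum of
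such ratios. We extend both formulas to every simple Lie algebra, for
all weights and all multiplicities, with Shapovalov matrices in place
of factorials. We discuss applications to webs, links and fusion
categories.
\end{abstract}

\maketitle

\section{Introduction}

Jones-Wenzl idempotents reduce the colored Jones polynomials and the
Turaev-Viro invariants to the values of two small networks, the theta
graph and the tetrahedron \cite{KL,MV,TV}. Following \cite{Kim}, we
call these values $3j$ and $6j$ symbols. For the quantum
$\mathfrak{sl}(2)$ the first is a ratio of quantum factorials, and the
second is a single sum of such ratios \cite{Racah,KR}.

Kuperberg \cite{Kup} constructed webs and generalized Jones-Wenzl
idempotents, called \emph{clasps}, in rank $2$. Kim \cite{Kim} found
expansions of clasps for $\mathfrak{sl}(3)$ and $\mathfrak{sp}(4)$. He
also computed three families of $3j$ symbols for $\mathfrak{sl}(3)$
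\cite{Kim:theta}, and left the other $3j$ symbols and the $6j$ symbols
as an open problem \cite[Section 5.2]{Kim}. Since then there has been
much progress on webs and clasps \cite{Elias,MS,Bodish,BW,BER}. The
additional difficulty for $6j$ symbols is that each of the four
vertices carries a multiplicity space of unbounded dimension.

The work closest to ours uses the extremal projector. Smirnov, Tolstoy
and Kharitonov derived the rank one formula in this way \cite{STK}. In
higher rank there are multiple sums for the Clebsch-Gordan coefficients
of the quantum $\mathfrak{sl}(3)$ \cite{AST}, biorthogonal coupling
coefficients in type $A$ \cite{Ali}, and closed formulas for $6j$
symbols with special edges, for example \cite{AKPS}. Etingof and
Varchenko \cite{EV} related $6j$ symbols to dynamical fusion matrices.
We do not know of an earlier formula of Racah's type for arbitrary
weights in higher rank.

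We give such a formula for every simple Lie algebra. Let $S_\lambda$ be
the matrix of the Shapovalov form of highest weight $\lambda$, and
label the vertices by Lusztig's canonical basis. In
Theorem~\ref{thm3j} we show that the matrix of $3j$ symbols is a
submatrix of a product of $S_\lambda$, $S_{-\nu-2\rho}^{-1}$ and
$S_\mu$. Our main result, Theorem~\ref{thm6j}, says that every $6j$
symbol for $V_\nu\subset V_\lambda\otimes V_\mu\otimes V_\kappa$ is an
explicit monomial times
$$
\tr\big(\mathsf A\,S_\mu^{-1}\,\mathsf B\,S_\kappa^{-1}\,
\mathsf C\,S_{-\nu-2\rho}^{-1}\,\mathsf D\,S_\lambda^{-1}\big).
$$
The four matrices $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ are read
off from the four labels. The trace splits into a single finite sum
over the root lattice, and no Clebsch-Gordan problem has to be solved
to evaluate it. Its terms are traces of products of matrices, and we do
not claim that they factor. We give a nonrecursive formula for the
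inverse matrices in every type, and formulas in quantum binomial
coefficients for $\mathfrak{sl}(3)$.

Our two key lemmas are versions of known facts, and we prove them in
the exact form that we need. The first expresses the extremal projector
by an inverse Shapovalov form, a connection found by Khoroshkin
\cite{Kh}; see also \cite{Mud2}. The second inverts the Shapovalov form
by the method of \cite{ABRR,Mud1}. The shape of the two theorems was
suggested by intersection numbers of twisted cycles \cite{SV,Miz},
which are not used in the proofs.

The paper is organized as follows. Section~\ref{back} fixes the
notation, describes the vertices and states the key lemmas.
Sections~\ref{sec3j} and~\ref{sec6j} treat $3j$ and $6j$ symbols.
Section~\ref{app} contains the applications. The key lemmas are proved
in Section~\ref{lemmas}.

\section{Clasps and algebraic background}\label{back}

We refer to \cite{Lus} for the standard facts about quantum groups that
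are used below.

\subsection{Quantum groups and Shapovalov forms}

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots
$\alpha_i$, where short roots have squared length $2$. Let $\rho$ be
the half sum of the positive roots, and let
$Q^+=\sum\mathbb Z_{\ge0}\alpha_i$, with the usual order and height
function. Put
$$
v=q^{1/2},\qquad v_\beta=v^{(\beta,\beta)/2},\qquad
v_i=v_{\alpha_i},\qquad [n]=\frac{v^n-v^{-n}}{v-v^{-1}} .
$$
The binomial coefficient $\qb nk=[n][n-1]\cdots[n-k+1]/[k]!$ is defined
for all integers $n$, and is zero for $k<0$.

We work over $\mathbb Q(v^{1/2})$ with weight modules of the quantum
group $U$. Here $K_i^{1/2}$ acts in weight $\xi$ by
$v^{(\alpha_i,\xi)/2}$, and
$[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(v_i-v_i^{-1})$. We use the
coproduct
$$
\Delta E_i=E_i\otimes K_i^{1/2}+K_i^{-1/2}\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{1/2}+K_i^{-1/2}\otimes F_i .
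$$
Let $u\mapsto u^t$ be the anti-automorphism which exchanges $E_i$ with
$F_i$ and fixes $K_i^{1/2}$. A symmetric form is \emph{contravariant}
if $\ip{uw}{w'}=\ip{w}{u^tw'}$. With this coproduct, a tensor product
of contravariant forms is contravariant.

Let $\f=\bigoplus_{\gamma\in Q^+}\f_\gamma$ be the subalgebra generated
by the $F_i$, and write $|x|=\gamma$ for $x\in\f_\gamma$. Let
$x\mapsto x^*$ be the anti-automorphism of $\f$ which fixes every
$F_i$. It permutes the canonical basis $\B=\bigsqcup\B_\gamma$. For
$b\in\B$ and $x\in\f$, we denote the coefficient of $b$ in $x$ by
$b^\sharp(x)$.

Let $V_\lambda$ be the irreducible module with highest weight vector
$m_\lambda$. It has a nondegenerate contravariant form with
$\ip{m_\lambda}{m_\lambda}=1$. The \emph{Shapovalov form} on $\f$ is
$$
S_\lambda(x,y)=\ip{xm_\lambda}{ym_\lambda}.
$$
We need two kinds of highest weights: dominant integral weights, and
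the weights
$$
\nd=-\nu-2\rho\qquad(\nu\ \text{dominant integral}).
$$
In both cases the set $\B(\lambda)=\{b\in\B: bm_\lambda\ne0\}$ maps to
a basis of $V_\lambda$. The module $V_\nd$ is a Verma module, so
$\B(\nd)=\B$.

Let $S_\lambda^{-1}=(S_\lambda^{xy})$ be the inverse of the matrix of
$S_\lambda$ on $\B(\lambda)$, extended by zero to $\B\times\B$. It has
one finite block in each degree, and
\begin{equation}\label{resol}
\ip w{w'}=\sum_{x,y\in\B}\ip w{xm_\lambda}\,S_\lambda^{xy}\,
\ip{ym_\lambda}{w'}\qquad(w,w'\in V_\lambda).
\end{equation}

Give $\f_\gamma$ the form of \cite[1.2.3]{Lus}, with $v$ replaced by
$v^{-1}$ and multiplied by $v^{(\gamma,\rho)}$. Thus
$(F_i,F_i)=(v_i^{-1}-v_i)^{-1}$. Let $R_\gamma=\sum x\otimes x^\vee$,
summed over a pair of dual bases of $\f_\gamma$. Lusztig's PBW
monomials $F^{(\mathbf n)}=\prod_{\beta>0}F_\beta^{(n_\beta)}$ are
orthogonal with known norms \cite[38.2.3]{Lus}, so
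$$
R_\gamma=v^{-(\gamma,\rho)}\sum_{\sum n_\beta\beta=\gamma}\
\prod_{\beta>0}\prod_{j=1}^{n_\beta}(1-v_\beta^{2j})\;
F^{(\mathbf n)}\otimes F^{(\mathbf n)} .
$$
Finally put
$h_\lambda(\gamma)=(\gamma,\lambda+\rho)-\tfrac12(\gamma,\gamma)$.

\begin{lem}\label{leminv}
Let $\lambda$ be a weight of either kind, and let $h=h_\lambda$. For
$x,y\in\B(\lambda)$ of degree $\gamma$, the entry $S_\lambda^{xy}$ is
the coefficient of $x\otimes y$ in
$$
\sum_{0=\gamma_0<\gamma_1<\dots<\gamma_n=\gamma}\ \prod_{j=1}^n
\frac{v^{h(\gamma_{j-1})}}{v^{-h(\gamma_j)}-v^{h(\gamma_j)}}\;
R_{\gamma_n-\gamma_{n-1}}\cdots R_{\gamma_1-\gamma_0}.
$$
The sum is over the chains for which every $\lambda-\gamma_j$ is a
weight of $V_\lambda$, and products in $\f\otimes\f$ are taken factor
by factor.
\end{lem}

\subsection{Singular vectors}

A vector is \emph{singular} if all $E_i$ kill it. Let $X$ be a tensor
product of finite dimensional irreducible modules, and let $\nu$ be
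dominant. We identify a singular vector $s\in X_\nu$ with the map
$V_\nu\to X$ which sends $m_\nu$ to $s$. By complete reducibility,
$X_\nu$ is the orthogonal direct sum of its singular vectors and
$\sum_iF_iX_{\nu+\alpha_i}$. Let $P$ be the projection onto the first
summand. It is self-adjoint and commutes with module maps.

\begin{lem}\label{lemproj}
For $w,w'\in X_\nu$,
$$
\ip{Pw}{w'}=\sum_{z,z'\in\B}S_\nd^{zz'}\,\ip{(z^*)^tw}{(z'^*)^tw'} .
$$
\end{lem}

For any integral weight $\xi$, define a character of the root lattice
by
$$
\chi_\xi(\gamma)=(-1)^{\hgt\gamma}\,v^{(\gamma,\xi+2\rho)/2}.
$$
Let $w,w'$ be weight vectors in any two modules. If their weights add
up to $\xi+\alpha_i$, then the coproduct and
$(\alpha_i,\alpha_i)=(\alpha_i,2\rho)$ give
\begin{equation}\label{step}
F_i(w\otimes w')=(\text{a power of }v^{1/2})\,
\big(w\otimes F_iw'-\chi_\xi(\alpha_i)\,F_iw\otimes w'\big).
\end{equation}
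Moving one letter at a time, we find for $x\in\f_\gamma$ that
\begin{equation}\label{move}
w\otimes x^*w'\equiv\chi_\xi(\gamma)\,xw\otimes w'
\quad\text{modulo the images of the }F_i,
\end{equation}
where $\xi$ is now the weight of either side.

\subsection{Vertices and networks}

The clasp of weight $\lambda$ is the projection onto $V_\lambda$ in a
tensor product of fundamental representations of total highest weight
$\lambda$. Hence a web with three clasps is an element of
$\Hom(V_\nu,V_\lambda\otimes V_\mu)$. We call the elements of this
space \emph{vertices}. For dominant $\lambda,\mu,\nu$, let
$$
\B_{\lambda\mu}^\nu=\{b\in\B_{\lambda+\mu-\nu}:
b^*\in\B(\lambda),\ b\in\B(\mu)\}.
$$
This is the usual parametrization of tensor product multiplicities by
the canonical basis.

\begin{lem}\label{lemvert}
The vertices $s^b=P(m_\lambda\otimes bm_\mu)$, for
$b\in\B_{\lambda\mu}^\nu$, form a basis of
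$\Hom(V_\nu,V_\lambda\otimes V_\mu)$. The dual basis $\{s_b\}$ is given
by
\begin{equation}\label{vertex}
\ip{s_b}{xm_\lambda\otimes ym_\mu}=\chi_\nu(-|x|)\,b^\sharp(x^*y).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{move}, the vectors $P(m_\lambda\otimes bm_\mu)$ with
$b\in\B_{\lambda+\mu-\nu}$ span the singular vectors of weight $\nu$,
and they vanish unless $b\in\B_{\lambda\mu}^\nu$.

The annihilator of $m_\mu$ in $\f$ is a left ideal spanned by
$\B\setminus\B(\mu)$. So the right side of \eqref{vertex} vanishes if
$ym_\mu=0$. Since $b^\sharp(x^*y)=(b^*)^\sharp(y^*x)$, it also vanishes
if $xm_\lambda=0$. Therefore \eqref{vertex} defines a vector $s_b$ of
weight $\nu$. By \eqref{step} this vector is orthogonal to the image of
every $F_i$, so it is singular. Finally
$\ip{s_b}{s^{b'}}=b^\sharp(b')=\delta_{bb'}$.
\end{proof}

Turning a vertex upside down means taking its adjoint. Thus the theta
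network with vertices $s,s'$ has the value $\dim_q(V_\nu)\ip s{s'}$. We
omit the quantum dimension and call $\ip s{s'}$ a \emph{$3j$ symbol}.

For the tetrahedron, take six dominant weights
$\lambda,\mu,\kappa,\nu,\sigma,\tau$ and labels
\begin{equation}\label{labels}
a\in\B_{\lambda\mu}^\sigma,\qquad b\in\B_{\mu\kappa}^\tau,\qquad
c\in\B_{\sigma\kappa}^\nu,\qquad d\in\B_{\lambda\tau}^\nu .
\end{equation}
Omitting $\dim_q(V_\nu)$ again, we define the \emph{$6j$ symbol} as the
pairing
$$
\Tet(a,b,c,d)=\ip{(s_a\otimes1)s^c}{(1\otimes s_b)s^d}
$$
in $V_\lambda\otimes V_\mu\otimes V_\kappa$. Any other choice of four
vertices follows by multilinearity. The vectors $(1\otimes s_b)s^d$ and
$(1\otimes s^b)s_d$ form dual bases of the singular vectors of weight
$\nu$. So these numbers are exactly the recoupling coefficients:
\begin{equation}\label{recouple}
(s_a\otimes1)s^c=\sum_{\tau,b,d}\Tet(a,b,c,d)\,(1\otimes s^b)s_d .
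\end{equation}

\section{$3j$ symbols for all simple Lie algebras}\label{sec3j}

We first illustrate Theorem~\ref{thm3j} in the smallest case with a
multiplicity.

\begin{exa}
Let $\mathfrak g=\mathfrak{sl}(3)$ and $\lambda=\mu=\nu=\rho$. The
labels are $F_1F_2$ and $F_2F_1$, and $*$ acts by the matrix $J$ which
exchanges them. In this degree,
$$
S_\rho=\begin{pmatrix}[2]&1\\1&[2]\end{pmatrix},\qquad
S_{-3\rho}=[3]\begin{pmatrix}[2]&[3]\\ {[3]}&[2]\end{pmatrix}.
$$
The theorem says that $(\ip{s^b}{s^{b'}})=v^3S_\rho S_{-3\rho}^{-1}JS_\rho$.
The inverse of this matrix is
$$
(\ip{s_b}{s_{b'}})=\frac{v^{-3}}{[3]}
\begin{pmatrix}[3]^2-2&[2](2-[3])\\ {[2]}(2-[3])&[3]^2-2\end{pmatrix}.
$$
For comparison, take the web made of three arcs and pair it with its
reflection. Expanding the three clasps gives
$[3]^3-3[3]+2/[3]$. After division by $\dim_qV_\rho=[3]^2-1$, this is
the diagonal entry above, up to the normalization $v^{-3}$.
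\end{exa}

\begin{thm}\label{thm3j}
Let $\lambda,\mu,\nu$ be dominant and $\alpha=\lambda+\mu-\nu$. For
$b,b'\in\B_{\lambda\mu}^\nu$,
$$
\ip{s^b}{s^{b'}}=(-1)^{\hgt\alpha}\,v^{h_\mu(\alpha)}
\sum_{z,z'\in\B_\alpha}S_\lambda(b^*,z^*)\,S_\nd^{zz'}\,S_\mu(z'^*,b').
$$
\end{thm}

\begin{proof}
By \eqref{move}, $s^b=\chi_\nu(\alpha)P(b^*m_\lambda\otimes m_\mu)$.
Hence
$$
\ip{s^b}{s^{b'}}=\chi_\nu(\alpha)
\ip{P(b^*m_\lambda\otimes m_\mu)}{m_\lambda\otimes b'm_\mu}.
$$
If $s$ is singular of weight $\xi$ and $x\in\f_\theta$, the coproduct
gives
\begin{equation}\label{raise}
x^t(w\otimes s)=v^{(\theta,\xi)/2}\,x^tw\otimes s,\qquad
x^t(s\otimes w)=v^{-(\theta,\xi)/2}\,s\otimes x^tw .
\end{equation}
So the term of Lemma~\ref{lemproj} with $z,z'\in\B_\theta$ is
$$
v^{(\theta,\mu-\lambda)/2}\,S_\nd^{zz'}\,
\ip{(z^*)^tb^*m_\lambda}{m_\lambda}\,\ip{m_\mu}{(z'^*)^tb'm_\mu}.
$$
It vanishes unless $\theta=\alpha$. In that case the two pairings are
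$S_\lambda(b^*,z^*)$ and $S_\mu(z'^*,b')$. Since
$\nu-\lambda=\mu-\alpha$, we have
$\chi_\nu(\alpha)v^{(\alpha,\mu-\lambda)/2}
=(-1)^{\hgt\alpha}v^{h_\mu(\alpha)}$.
\end{proof}

These numbers are the coefficients in the fusion of two parallel
clasps,
$$
\mathrm{id}_{V_\lambda\otimes V_\mu}
=\sum_{\nu,b,b'}\ip{s^b}{s^{b'}}\;s_b\circ s_{b'}^{\,t},
$$
where $s^t$ is the adjoint of $s$. The $3j$ symbols
$\Theta_{bb'}=\ip{s_b}{s_{b'}}$ of the dual vertices form the inverse
matrix. They can also be written without an inversion, since
\eqref{resol} and \eqref{vertex} give
\begin{equation}\label{thetasum}
\Theta_{bb'}=\sum_{x,x',y,y'\in\B}v^{-(|x|,\nu+2\rho)}\,
b^\sharp(x^*y)\,S_\lambda^{xx'}S_\mu^{yy'}\,b'^\sharp(x'^*y').
\end{equation}

\section{$6j$ symbols for all simple Lie algebras}\label{sec6j}

To the labels \eqref{labels} we attach four matrices indexed by
$x,y\in\B$:
\begin{equation}\label{matrices}
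\begin{aligned}
\mathsf A_{xy}&=a^\sharp(x^*y),&\qquad
\mathsf B_{xy}&=b^\sharp(x^*y),\\
\mathsf C_{xy}&=S_\kappa(c,\,y^*x),&
\mathsf D_{xy}&=S_\lambda(d^*,\,x^*y).
\end{aligned}
\end{equation}
An entry vanishes unless $|x|+|y|$ is the degree of the corresponding
label. So each matrix has finitely many nonzero entries. We also put
$$
\varepsilon=\chi_\nu(|d|)\,\chi_\sigma(-|d|)\,\chi_\tau(|d|-|a|).
$$
Before stating Theorem~\ref{thm6j}, we show what it says in rank one.

\begin{exa}
For $\mathfrak{sl}(2)$ the weights are integers, and we identify the
label $F^{(n)}$ with $n$. We have
$S_\lambda(F^{(n)},F^{(n)})=\qb\lambda n$ and
$F^{(i)}F^{(j)}=\qb{i+j}iF^{(i+j)}$. The theorem becomes
$$
\Tet(a,b,c,d)=\varepsilon\qb\kappa c\qb\lambda d
\sum_{k=\max(0,d-a)}^{\min(c,d)}
\frac{\qb a{d-k}\qb b{c-k}\qb ck\qb dk}
{\qb\lambda{d-k}\qb\mu{a-d+k}\qb\kappa{c-k}\qb{-\nu-2}k},
$$
a single sum of Racah's type. For
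$\lambda=\mu=\kappa=\nu=1$ and $\sigma=\tau=2$ it equals $v^{3/2}/[3]$.
The two trees have squared norms $v[2]/[3]$ and $v^2[2]/[3]$ by
Theorem~\ref{thm3j}, so we recover the familiar normalized value
$1/[2]$.
\end{exa}

\begin{thm}\label{thm6j}
For every simple Lie algebra, all dominant weights
$\lambda,\mu,\kappa,\nu,\sigma,\tau$ and all labels \eqref{labels},
$$
\Tet(a,b,c,d)=\varepsilon\,
\tr\big(\mathsf A\,S_\mu^{-1}\,\mathsf B\,S_\kappa^{-1}\,
\mathsf C\,S_\nd^{-1}\,\mathsf D\,S_\lambda^{-1}\big).
$$
The trace is a finite sum over $\theta\in Q^+$. The term of $\theta$
uses only the blocks of $S_\mu^{-1}$, $S_\kappa^{-1}$, $S_\nd^{-1}$,
$S_\lambda^{-1}$ of degrees
$$
|a|-|d|+\theta,\qquad |c|-\theta,\qquad \theta,\qquad |d|-\theta,
$$
respectively.
\end{thm}

\begin{proof}
The projection $P$ commutes with the module maps $s_a\otimes1$ and
$1\otimes s_b$. Applying \eqref{move} to $s^d$, we get
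$$
(s_a\otimes1)s^c=P(s_a\otimes cm_\kappa),\qquad
(1\otimes s_b)s^d=\chi_\nu(|d|)\,P(d^*m_\lambda\otimes s_b).
$$
On the right sides, $s_a$ and $s_b$ are singular vectors of weights
$\sigma$ and $\tau$. Therefore Lemma~\ref{lemproj} and \eqref{raise}
show that $\Tet(a,b,c,d)$ equals
\begin{equation}\label{half}
\chi_\nu(|d|)\sum_{\theta}v^{(\theta,\tau-\sigma)/2}
\sum_{z,z'\in\B_\theta}S_\nd^{zz'}\,
\ip{s_a\otimes(z^*)^tcm_\kappa}{(z'^*)^td^*m_\lambda\otimes s_b}.
\end{equation}
Expand the last pairing by \eqref{resol} in each of the three tensor
factors. It becomes the sum over $x,x',y,y',u,u'\in\B$ of
$S_\lambda^{xx'}S_\mu^{yy'}S_\kappa^{uu'}$ times the product of four
numbers:
\begin{align*}
\ip{s_a}{xm_\lambda\otimes ym_\mu}&=\chi_\sigma(-|x|)\,\mathsf A_{xy},&
\ip{(z^*)^tcm_\kappa}{u'm_\kappa}&=\mathsf C_{u'z},\\
\ip{s_b}{y'm_\mu\otimes um_\kappa}&=\chi_\tau(-|y'|)\,\mathsf B_{y'u},&
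\ip{(z'^*)^td^*m_\lambda}{x'm_\lambda}&=\mathsf D_{z'x'}.
\end{align*}
The equalities on the left are \eqref{vertex}, and those on the right
follow from contravariance. In a nonzero term,
$$
|x|=|x'|=|d|-\theta,\qquad |y|=|y'|=|a|-|d|+\theta,\qquad
|u|=|u'|=|c|-\theta .
$$
So the monomial which multiplies this term in \eqref{half} is
$$
\chi_\nu(|d|)\,v^{(\theta,\tau-\sigma)/2}\,
\chi_\sigma(\theta-|d|)\,\chi_\tau(|d|-|a|-\theta).
$$
Since $\chi_\sigma(\theta)\chi_\tau(-\theta)=v^{(\theta,\sigma-\tau)/2}$,
it is independent of $\theta$ and equals $\varepsilon$. What remains is
$$
\sum\mathsf A_{xy}S_\mu^{yy'}\mathsf B_{y'u}S_\kappa^{uu'}
\mathsf C_{u'z}S_\nd^{zz'}\mathsf D_{z'x'}S_\lambda^{x'x},
$$
which is the required trace.
\end{proof}

The bilinear forms \eqref{matrices} vanish on the annihilators of
$m_\lambda$, $m_\mu$, $m_\kappa$ in the corresponding arguments.
Consequently the four inverse matrices can be replaced by the tensors
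of Lemma~\ref{leminv} as they stand. The formula then involves no
inversion of matrices. This applies in particular to
$\mathfrak{sp}(4)$ and $G_2$.

\section{Applications}\label{app}

\subsection{$3j$ and $6j$ symbols for the quantum $\mathfrak{sl}(3)$}

We first compare our vertices with Kuperberg's webs. A basis web with
three clasps consists of a triangular piece of the hexagonal tiling,
possibly empty, and two oppositely oriented bundles of arcs between
each pair of clasps. Two basis webs with the same boundary differ by
trading arcs of one cyclic orientation for arcs of the other, on all
three sides at once; see \cite{Kup} and \cite[Section 5.2]{Kim}.

\begin{prop}
Every basis web $W\in\Hom(V_\nu,V_\lambda\otimes V_\mu)$ is a nonzero
multiple of one of the vertices $s_b$.
\end{prop}

\begin{proof}
Delete all the arcs between the clasps $\lambda$ and $\nu$, and let
$\omega$ be their total weight. We obtain a web $W'$ for the triple
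$(\lambda-\omega,\mu,\nu-\omega)$. No trade is possible in $W'$, so the
space of vertices for this triple has dimension one. Let $b$ be its
only label.

The web $W$ is $\mathrm{id}_{V_\omega}\otimes W'$ composed with the
clasps $\nu$ and $\lambda$. These clasps fix the products of highest
weight vectors. Hence, up to a scalar independent of $y$,
$$
\ip W{m_\lambda\otimes ym_\mu}
=\ip{W'}{m_{\lambda-\omega}\otimes ym_\mu}=b^\sharp(y).
$$
Now apply Lemma~\ref{lemvert}.
\end{proof}

Thus $(\Theta_{bb'})$ is the matrix of trihedron coefficients of
\cite{Kim}, up to the normalization of the webs and the factor
$\dim_qV_\nu$. We now write all the ingredients of
Theorems~\ref{thm3j} and~\ref{thm6j} in binomial coefficients.

By the symmetry of the Dynkin diagram it is enough to consider a degree
$n\alpha_1+p\alpha_2$ with $n\le p$. Its canonical basis is
$$
u_j=F_1^{(n-j)}F_2^{(p)}F_1^{(j)}\quad(0\le j\le n),
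\qquad u_j^*=u_{n-j}.
$$
Products of basis elements are expanded by the rule \cite[42.1]{Lus}
$$
F_1^{(i)}F_2^{(j)}F_1^{(k)}
=\sum_{r=0}^j\qb{i+k-j}{i-r}F_2^{(j-r)}F_1^{(i+k)}F_2^{(r)}
\qquad(j\le i+k)
$$
and by the same rule with $F_1$ and $F_2$ exchanged. Let $\lambda$ have
coordinates $(l,m)$ in the fundamental weights. For
$0\le j\le r\le n$ put
\begin{align*}
G_{rj}&=(-1)^{r-j}\qb{n-j}{r-j}\qb{l-j}{r-j}\qb{l+p-r-j+1}{r-j}^{-1},\\
N_r&=\qb{l+p-2r}{n-r}\qb lr\qb m{p-r}\qb{l+m+1}r\qb{l+p-r+1}r^{-1},
\end{align*}
and put $G_{rj}=0$ for $j>r$.

\begin{prop}
For $0\le i,j\le n$,
$$
S_\lambda(u_i,u_j)=\sum_{r=0}^{\min(i,j)}
\qb{l+p-i-j}{n+r-i-j}\qb{l-r}{i-r}\qb{l-r}{j-r}\qb lr\qb{m+r}p .
$$
For $u_i,u_j\in\B(\lambda)$,
$$
S_\lambda^{u_iu_j}=\sum_r\frac{G_{ri}G_{rj}}{N_r}.
$$
If $\lambda$ is dominant, the last sum is over
$\max(0,p-m)\le r\le\min(n,l,l+p-n)$. If $\lambda=\nd$, it is over
$0\le r\le n$, and it is added up as a rational function of $v^l$
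before $l$ is specialized.
\end{prop}

\begin{proof}
This is the Gelfand-Tsetlin orthogonalization. The vector
$e_r=F_2^{(p)}F_1^{(r)}m_\lambda$ has $\alpha_1$-weight $k_r=l+p-2r$,
and
$$
E_1^{(s)}e_r=\qb{l-r+s}se_{r-s},\qquad
\ip{e_r}{e_r}=\qb lr\qb{m+r}p .
$$
Since $u_jm_\lambda=F_1^{(n-j)}e_j$, the first formula follows from
the rank one relation
$E^{(g)}F^{(g')}=\sum_s\qb{k+g-g'}sF^{(g'-s)}E^{(g-s)}$, valid in
weight $k$.

Let $\pi=\sum_s(-1)^s\qb{k_r+s+1}s^{-1}F_1^{(s)}E_1^{(s)}$ be the rank
one projector onto $\ker E_1$ in weight $k_r$. The vectors
$g_r=F_1^{(n-r)}\pi e_r=\sum_jG_{rj}u_jm_\lambda$ are mutually
orthogonal. The $q$-Pfaff-Saalsch\"utz summation gives
\begin{align*}
\ip{\pi e_r}{e_r}
&=\qb lr\sum_{s=0}^r(-1)^s\qb rs\qb{l-r+s}s\qb{m+r-s}p\qb{k_r+s+1}s^{-1}\\
&=\qb lr\qb m{p-r}\qb{l+m+1}r\qb{l+p-r+1}r^{-1}.
\end{align*}
Hence $\ip{g_r}{g_r}=\qb{k_r}{n-r}\ip{\pi e_r}{e_r}=N_r$.

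Suppose that $\lambda$ is dominant and $k_r\ge0$. Since $\pi$ kills the
image of $F_1$, the kernel of $E_1$ in degree $r\alpha_1+p\alpha_2$ is
spanned by $\pi e_r$. So the $g_r$ with $k_r\ge n-r$ and $N_r\ne0$ are
an orthogonal basis of our weight space. This is the stated range of
$r$.

For $\lambda=\nd$, treat $v^l$ as an indeterminate. Then all the $g_r$
form an orthogonal basis of the weight space of the Verma module. The
resulting inverse matrix can be specialized because $S_\nd$ is
nondegenerate.
\end{proof}

Together with \eqref{thetasum} and the two theorems, this expresses
every $3j$ and $6j$ symbol of the quantum $\mathfrak{sl}(3)$ as a
finite sum of ratios of quantum binomial coefficients.

\subsection{Polynomial invariants of links}

Colored links can be evaluated from $3j$ symbols, $6j$ symbols and the
action of a crossing on a vertex \cite{Tur}. In our basis the last of
these is a monomial. Adjoin $v^{(\lambda,\mu)}$ to the scalars. The
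braiding satisfies
$\check R(m_\lambda\otimes w)=v^{(\lambda,\xi)}w\otimes m_\lambda$ for
$w$ of weight $\xi$, and it commutes with $P$. By \eqref{move}, for
$b\in\B_{\lambda\mu}^\nu$,
$$
\check R\,s^b=v^{(\lambda,\mu-|b|)}\,\chi_\nu(-|b|)\,s^{b^*},
\qquad b^*\in\B_{\mu\lambda}^\nu .
$$
This formula, \eqref{recouple} and Theorems~\ref{thm3j}
and~\ref{thm6j} give all the associativity and braiding constants of
the category of finite dimensional $U$-modules.

\subsection{Roots of unity}

Let $k\ge1$, let $h^\vee$ be the dual Coxeter number, and let $D$ be
the ratio of the squared lengths of long and short roots. Specialize
$v$ to $\zeta=\exp\big(\pi i/(D(k+h^\vee))\big)$, and consider dominant
weights of level at most $k$.

We use the following facts \cite{AP,Saw}. The span of $\B(\lambda)$
specializes to an irreducible tilting module of nonzero quantum
dimension. Tensor products of these modules are tilting, so
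$\Hom(V_\nu,V_\lambda\otimes V_\mu)$ keeps its generic dimension. The
fusion category at level $k$ is the quotient of the category of tilting
modules by the negligible morphisms.

\begin{cor}
For weights of level at most $k$, the rational functions $\Theta_{bb'}$
and
$$
\sum_{c',d'}\Theta_{cc'}\,\Theta_{dd'}\,\Tet(a,b,c',d')
$$
are regular at $\zeta$. The fusion multiplicities are the ranks of the
matrices $\Theta$ at $\zeta$. The images of the $s_b$ span the spaces
of vertices of the fusion category, and the values of these functions
at $\zeta$ are their $3j$ and $6j$ symbols.
\end{cor}

\begin{proof}
By irreducibility, $S_\lambda^{-1}$ is regular at $\zeta$ for the
dominant weights in question. So \eqref{vertex} shows that the $s_b$
are regular and remain linearly independent. By counting dimensions,
they specialize to a basis. The two functions are $\ip{s_b}{s_{b'}}$
and $\ip{(s_a\otimes1)s_c}{(1\otimes s_b)s_d}$, so they are regular
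and specialize to the values of the corresponding networks.

A vertex $s$ is negligible exactly when $g\circ s=0$ for all maps
$g\colon V_\lambda\otimes V_\mu\to V_\nu$. Every such $g$ is the
adjoint of a vertex. So the negligible vertices form the radical of
$\Theta$.
\end{proof}

These are the weights in the Turaev-Viro state sum for $\mathfrak g$
\cite{Tur}. The matrix $S_\nd^{-1}$ can have poles at $\zeta$, so the
sums must be formed before specializing.

\section{The proof of lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{lemproj}]
Put $M=V_\nd$ and $m=m_\nd$. The module $M$ is free over $\f$, and the
form on each weight space of $X\otimes M$ is nondegenerate. So for
$w\in X$ of any weight $\xi$ we can define a vector
$\Phi(w)\in X\otimes M$ of weight $\xi+\nd$ by
$$
\ip{\Phi(w)}{w'\otimes zm}=\chi_{\xi+\nd}(|z|)\,\ip w{z^*w'}
\qquad(w'\in X,\ z\in\B).
$$
By \eqref{step}, $\Phi(w)$ is orthogonal to the image of every $F_i$,
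so it is singular. By \eqref{move}, it is the only singular vector of
its weight whose component in $X\otimes m$ is $w\otimes m$.

For $\xi=\nu$ we have $\xi+\nd=-2\rho$, and the character is a sign.
Thus
$$
\Phi(w)=\sum_{z,z'\in\B}(-1)^{\hgt|z|}\,S_\nd^{zz'}\,(z^*)^tw\otimes z'm .
$$
It follows that the right side of the lemma equals
$\ip{\Phi(w)}{\Phi(w')}$. If $w$ is singular, only $z=z'=1$
contributes, and we get $\ip w{w'}$ as required.

It remains to show that $\ip{\Phi(w)}{\Phi(w')}=0$ when $w=F_iw_0$ with
$w_0\in X_{\nu+\alpha_i}$. The singular vector $\Phi(w_0)$ has weight
$\alpha_i-2\rho$, which is orthogonal to $\alpha_i$. Therefore
$E_jF_i\Phi(w_0)=[E_j,F_i]\Phi(w_0)=0$ for every $j$, that is,
$F_i\Phi(w_0)$ is again singular. Its component in $X\otimes m$ is
$v^{(\alpha_i,\nd)/2}\,w\otimes m$. By uniqueness, $\Phi(w)$ is a
multiple of $F_i\Phi(w_0)$. Hence it is orthogonal to the singular
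vector $\Phi(w')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{leminv}]
First, the denominators are nonzero. If $\lambda$ is dominant and
$\lambda-\gamma\ne\lambda$ is a weight of $V_\lambda$, then
$2h(\gamma)=\|\lambda+\rho\|^2-\|\lambda-\gamma+\rho\|^2>0$. If
$\lambda=\nd$ and $\gamma>0$, then
$h(\gamma)=-(\gamma,\nu+\rho)-\frac12(\gamma,\gamma)<0$.

Let $l_i$ and $r_i$ be the adjoints of left and right multiplication by
$F_i$, for the form which defines $R_\gamma$. Applied to a word, $l_i$
deletes one letter $F_i$ in all possible ways, with coefficient
$v^{-(\alpha_i,\beta)}/(v_i^{-1}-v_i)$, where $\beta$ is the degree of
the letters to its left. The operator $r_i$ does the same using the
letters to its right \cite[1.2.13]{Lus}. Commuting $E_i$ through a word
therefore gives
$$
[E_i,x]=K_i^{-1}\,l_i(x)-v^{(\alpha_i,|x|-\alpha_i)}K_i\,r_i(x).
$$
By adjointness,
$$
(l_i\otimes1)R_\gamma=(1\otimes F_i)R_{\gamma-\alpha_i},\qquad
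(r_i\otimes1)R_\gamma=R_{\gamma-\alpha_i}(1\otimes F_i).
$$
Put $\Omega_\gamma=\sum x(x^\vee)^t$ and
$\Omega^i_\gamma=\sum xE_i(x^\vee)^t$, summed over dual bases of
$\f_\gamma$. Let $w\in V_\lambda$ have weight $\xi$, and let
$g=v^{(\alpha_i,\xi+\alpha_i)}$. The identities above give
\begin{equation}\label{omega}
E_i\Omega_\gamma w=\Omega^i_\gamma w
-g\,v^{(\alpha_i,\gamma-\alpha_i)}\,\Omega^i_{\gamma-\alpha_i}w
+g^{-1}\,\Omega_{\gamma-\alpha_i}E_iw .
\end{equation}
Define the Casimir operator in weight $\xi$ by
$$
\Omega=\sum_{\gamma\in Q^+}c(\gamma,\xi)\,\Omega_\gamma,\qquad
c(\gamma,\xi)=v^{-(\gamma,\xi+\rho)-(\gamma,\gamma)/2}.
$$
The coefficients satisfy
$$
c(\gamma+\alpha_i,\xi)=g^{-1}v^{-(\alpha_i,\gamma)}c(\gamma,\xi)
=g^{-1}c(\gamma,\xi+\alpha_i).
$$
So when we sum \eqref{omega} with these coefficients, the terms
$\Omega^i_\gamma$ cancel and $E_i\Omega w=g^{-2}\Omega E_iw$.

Take $\xi=\lambda-\gamma$, so that
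$g=v^{h(\gamma)-h(\gamma-\alpha_i)}$. The irreducible module
$V_\lambda$ has no nonzero singular vector below its highest weight. By
induction on $\gamma$, the operator $\Omega$ acts in weight
$\lambda-\gamma$ by $v^{-2h(\gamma)}$. Since
$c(\gamma-\gamma',\lambda-\gamma)=v^{h(\gamma')-h(\gamma)}$, this says
$$
\big(v^{-h(\gamma)}-v^{h(\gamma)}\big)\,w
=\sum_{0\le\gamma'<\gamma}v^{h(\gamma')}\,\Omega_{\gamma-\gamma'}w .
$$

Let $I_\gamma=\sum_{x,y\in\B_\gamma}S_\lambda^{xy}\,
xm_\lambda\otimes ym_\lambda$. By \eqref{resol}, this tensor represents
the identity of the weight space $\lambda-\gamma$, and it is zero if
$\lambda-\gamma$ is not a weight. The last equation becomes
$$
\big(v^{-h(\gamma)}-v^{h(\gamma)}\big)\,I_\gamma
=\sum_{0\le\gamma'<\gamma}v^{h(\gamma')}\,R_{\gamma-\gamma'}\,I_{\gamma'} .
$$
Iterating it down to $I_0=m_\lambda\otimes m_\lambda$ gives the sum
over chains in the statement.
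\end{proof}

\end{document}
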